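\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dmf}{\mathrm{dmf}}
\newcommand{\dff}{\mathrm{dff}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\scf}{\mathrm{d3sccf}}
\newcommand{\zf}{\mathrm{3cocf}}
\newcommand{\vr}{\mathsf r}
\newcommand{\vv}{\mathsf v}
\newcommand{\vl}{\mathsf l}
\newcommand{\vb}{\mathsf b}
\newcommand{\sH}{\mathsf H}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
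\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Invertibility for the three-body problem]{Invertibility of the three-body Helmholtz operator on second microlocalized spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma has shown that the three-body Helmholtz operator at positive energy is Fredholm between anisotropic Hilbert spaces which measure decay separately at each face of a second microlocal phase space. That theorem restricts the dimensions, excludes bound and half-bound states of the subsystems, and leaves invertibility open. We prove invertibility in all dimensions, with no spectral hypothesis on the subsystems. The only change in the orders is a loss of decay at the front faces, and we determine exactly which losses are possible. Under Ma's hypotheses there is no loss, and Ma's maps are invertible.
\end{abstract}
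\maketitle
\tableofcontents

\section{Introduction}

\subsection{The three-body problem}
Let $\{X_\alpha:\alpha\in\mathcal A\}$ be a finite family of nonzero proper subspaces of $\R^n$, any two of which meet only at the origin. Put $X^\alpha=X_\alpha^\perp$, $n_\alpha=\dim X_\alpha$ and $n^\alpha=\dim X^\alpha$, and split $z=(z_\alpha,z^\alpha)$ accordingly. Let $\cC_\alpha$ be the boundary of $X_\alpha$ in the radial compactification $\overline{\R^n}$. With $\Delta\ge0$ the Laplacian, we study
\begin{equation}\label{P}
P=\Delta+\sum_{\alpha}V^\alpha(z^\alpha)-\lambda^2,\qquad \lambda>0,
\end{equation}
where $V^\alpha$ is real and $|\partial^\gamma V^\alpha|\le C_\gamma\ang{z^\alpha}^{-2-\delta-|\gamma|}$ for some $\delta>0$. The subsystems are $h^\alpha=\Delta_{z^\alpha}+V^\alpha$.

Ma \cite[Theorem 1]{Ma} constructs spaces $\cX_\pm,\cY_\pm$ between which $P$ is Fredholm, assuming that $n_\alpha\ge2$, $n^\alpha\ge3$, and that no $h^\alpha$ has a bound or half-bound state. Invertibility is conjectured there, and the inclusion of bound states is listed as an open problem.

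The behavior of $h^\alpha$ at zero energy will enter only through the \emph{threshold exponent}
\[
a_\alpha=\inf\{s>0:\ h^\alpha\psi=0\text{ for some nonzero }\psi\in\ang{z^\alpha}^sL^2\}.
\]
For orientation, the usual asymptotics of zero energy solutions give the following values. If zero is neither an eigenvalue nor a resonance, then $a_\alpha=n^\alpha/2$ for $n^\alpha\ge2$, and $a_\alpha=3/2$ for $n^\alpha=1$. If zero is an eigenvalue, then $a_\alpha=0$. If it is a resonance but not an eigenvalue, and $n^\alpha\in\{1,3\}$, then $a_\alpha=1/2$.

\begin{maintheorem}\label{T1}
Let $P$ be given by \eqref{P}, with no further assumption. There are explicit Hilbert spaces $\cX_\pm,\cY_\pm$, defined by variable orders on the phase space of \cite{Ma}, such that the maps
\[
P:\cX_\pm\to\cY_\pm
\]
are invertible, with inverses $(P\mp i0)^{-1}$. The orders of $\cX_\pm$ and $\cY_\pm$ are related as in \cite{Ma}, except for a loss $0\le\kappa\le1$ at the front faces. One can take $\kappa=0$ if and only if no $h^\alpha$ has a negative eigenvalue and every $a_\alpha>1$.
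\end{maintheorem}

The spaces are described in \S\ref{statements}, where Theorem \ref{T1} is split into two precise statements.

\subsection{Review of earlier work}
The limiting absorption principle for many-body operators is due to Perry, Sigal and Simon \cite{PSS}, and the absence of positive eigenvalues to Froese and Herbst \cite{FH}. Microlocal resolvent estimates and radiation conditions are in \cite{GIS,Iso,AIIS}. Vasy \cite{V1,V2} proved propagation of singularities, also with bound states, by extending Melrose's scattering calculus \cite{Mel}. These results already invert $P$ between suitable spaces, but they assign one order of decay to a collision plane and to its surroundings. The content of \cite{Ma} and of Theorem \ref{T1} is that these orders are decoupled.

Weights which do not decay along the collision planes go back to the Faddeev approach \cite{GM}, where threshold singularities are excluded. The second microlocalization used in \cite{Ma} originates in Vasy's low energy two-body theory \cite{V3}. A related Fredholm theory for the Klein--Gordon equation is developed in \cite{BDG}.

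\subsection{Second microlocalization for the three-body problem}\label{phase}
The phase space and radial sets below are Ma's. When $\alpha$ is fixed we write $x=z^\alpha$ and $y=z_\alpha$, with dual variables $\xi,\eta$. We also write $\zeta=(\xi,\eta)$, $\hat x=x/|x|$ and $r=\ang z$.

Blow up $\overline{\R^n}$ at each $\cC_\alpha$, and then at the resulting corners. This gives a manifold $X$ with a main face $\dmf$, front faces $\dff_\alpha$, and corner faces $\cf_\alpha$, which lie at $|x|^2\simeq r$. Set
\[
\cM=\big[X\times\R^n_\zeta;\ \cf_\alpha\times\{\zeta^\alpha=0\},\ \alpha\in\mathcal A\big].
\]
The lift of $\cf_\alpha$ is called $\scf_\alpha$, and the new face is $\zf_\alpha$. As defining functions we take
\begin{gather*}
\rho_{\dff_\alpha}=\frac{\ang x^2}{\ang x^2+r},\qquad \rho_{\cf_\alpha}=\frac1{\ang x}+\frac{\ang x}r,\\
\rho_{\zf_\alpha}=\frac{(|\xi|^2+\rho_{\cf_\alpha}^2)^{1/2}}{\ang\xi},\qquad \rho_{\scf_\alpha}=\frac{\rho_{\cf_\alpha}}{\rho_{\zf_\alpha}}.
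\end{gather*}
Omitting $\alpha$ means taking the union of the faces, or the product of the functions. Put
\[
\varrho=r\prod_\alpha\frac{\ang{z^\alpha}}r,\quad \omega=\rho_{\zf},\quad \hbar=\frac1{\varrho\omega},\quad \nu=\frac\varrho\omega,\quad \rho_{\dmf}=\frac{\hbar}{\rho_{\scf}}.
\]
Then $\varrho\simeq\ang x$ near $\cC_\alpha$, $r^{-1}\lesssim\hbar\lesssim1$, and
\begin{equation}\label{ident}
\nu/r=\rho_{\dff}\rho_{\scf},\qquad \nu^{-1}=\rho_{\dmf}\rho_{\scf}\,\omega^2,\qquad \varrho^{-1}=\rho_{\dmf}\rho_{\scf}\,\omega .
\end{equation}

The free flow is $\Phi_t(z,\zeta)=(z+2t\zeta,\zeta)$, with generator $H_p=2\zeta\cdot\partial_z$. The rescaled field $\sH=\nu H_p$ is smooth on $\cM$ and tangent to its boundary. On $\Sigma=\{\hbar=0,\ |\zeta|=\lambda\}$ it vanishes at the following radial sets.
\begin{itemize}
\item $\cR_{\mathrm{2sc},\pm}$ is the closure of the set $\zeta=\mp\lambda\hat z$ in the interior of $\dmf$.
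\item $\cR_{0,\pm}$ is the subset of $\dmf\cap\zf$ where $\eta=\mp\lambda\hat y$ and $r\xi/|x|=0$.
\item $\cR_{\mathrm n,\dmf,\pm}$ and $\cR_{\mathrm n,\dff,\pm}$ are the subsets of $\Sigma\cap\scf\cap\dmf$ and of $\Sigma\cap\scf\cap\dff$ where $\hat\xi=\mp\hat x$.
\end{itemize}

\subsection{Statements of the main theorems}\label{statements}
Let $m\in\R$, and let $\vr,\vv\in C^\infty(\cM)$ be constant for large $|\zeta|$. Near $\cC_\alpha$, let $\vl=\vl(\hat y,\eta)$ and $\kappa=\kappa(\eta)\in[0,1]$ be smooth and constant for large $|\eta|$, and let $\vb=2\vl+b_\alpha$ with $b_\alpha\in\R$. These three functions are cut off away from the $\cC_\alpha$, where their values are immaterial. Define
\begin{equation}\label{W}
W=\ang\zeta^m\rho_{\dmf}^{-\vr}\,\rho_{\scf}^{-\vv}\,\rho_{\dff}^{-\vl}\,\rho_{\zf}^{-\vb},\qquad W'=W\nu\,\rho_{\dff}^{-\kappa}\ang\zeta^{-2}.
\end{equation}
Thus $W'$ has orders $(m-2,\vr+1,\vv+1,\vl+\kappa,\vb+2)$. The case considered in \cite{Ma} is $\kappa=0$, $\vv=\vr+\vl$. In \S\ref{prelim} we define the Sobolev space $H_W$ of such a weight. We set
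\begin{align*}
\cX_+&=\{u\in H_W:Pu\in H_{W'}\},& \cY_+&=H_{W'},\\
\cX_-&=\{u\in H_{1/W'}:Pu\in H_{1/W}\},& \cY_-&=H_{1/W},
\end{align*}
with graph norms on $\cX_\pm$.

Let $\mathcal E_\alpha$ consist of $0$ and the eigenvalues of $h^\alpha$. It is a finite subset of $(-\infty,0]$, and eigenfunctions with negative eigenvalue are Schwartz \cite{RS}. For $e\in\mathcal E_\alpha$ put $S_e=\{\eta:|\eta|^2=\lambda^2-e\}$. We drop the index $\alpha$ from $a_\alpha,b_\alpha$, and call the orders \emph{admissible} if the following hold for every $\alpha$.

\begin{itemize}
\item[(A1)] Near $\Sigma$ we have $\sH\vr\le0$ on $\dmf$ and $\sH\vv\le0$ on $\scf$. Outside disjoint closed neighborhoods $U_\alpha\subset\overline{\R^n}$ of the $\cC_\alpha$, $\vr$ agrees with a two-body order $\vr_0\in C^\infty(\overline{\R^n}\times\R^n)$. This means that on $\partial\overline{\R^n}$ we have $rH_p\vr_0\le0$ near $|\zeta|=\lambda$, and $\pm(\vr_0+\frac12)>0$ where $\zeta=\mp\lambda\hat z$.
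\item[(A2)] The following threshold conditions hold:
\begin{gather*}
\pm(\vr+\tfrac12)>0\text{ on }\cR_{\mathrm{2sc},\pm},\qquad \pm(\vb-\vr+\tfrac12)>0\text{ on }\cR_{0,\pm},\\
\pm(2\vr-\vv+\tfrac12)>0\text{ on }\cR_{\mathrm n,\dmf,\pm},\\
\pm(\vv-2\vl+\tfrac12)>0\ \text{ and }\ \pm(\vv-2\vl-2\kappa+\tfrac12)>0\text{ on }\cR_{\mathrm n,\dff,\pm}.
\end{gather*}
\item[(A3)] For $e\in\mathcal E_\alpha$ and $\eta$ near $S_e$, $\kappa$ is a constant $\kappa_e$. For such $\eta$, the function $\vl(y/|y|,\eta)$ is nonincreasing along every line $t\mapsto y+t\eta$, and equals a constant $l_e^\pm$ near $\hat y=\mp\hat\eta$.
\item[(A4)] If $e<0$, then $\kappa_e=1$ and $\pm(l_e^\pm+\frac12)>0$. For $e=0$ we have $\pm(2l_0^\pm+b+1)>-a$, and
\[
\text{either}\quad -a<b<a-2+2\kappa_0\qquad\text{or}\quad (a,b,\kappa_0)=(0,0,1).
\]
\end{itemize}

\begin{maintheorem}\label{T2}
For admissible orders the maps $P:\cX_\pm\to\cY_\pm$ are invertible. The resolvents $(P-i\eps)^{-1}:H_{W'}\to H_W$ and $(P+i\eps)^{-1}:H_{1/W}\to H_{1/W'}$ are bounded uniformly in $0<\eps\le1$, and converge strongly to the inverses as $\eps\to0$. Admissible orders exist for every choice of $\kappa$ and $b_\alpha$ allowed by \textup{(A3)} and \textup{(A4)}.
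\end{maintheorem}

\begin{maintheorem}\label{T3}
Assume \textup{(A3)}, and suppose that $P:\cX_+\to\cY_+$ is Fredholm. Then for every $\alpha$ we have $\kappa_e=1$ for all negative $e\in\mathcal E_\alpha$, and either $\kappa_0=1$ or $-a<b<a-2+2\kappa_0$.
\end{maintheorem}

Thus the possible losses at $S_0$ are exactly those with $\kappa_0>1-a$ or $\kappa_0=1$, and Theorem \ref{T1} follows. For instance, if $n^\alpha=3$ and zero is a resonance but not an eigenvalue, then every loss $\kappa_0>1/2$ works and no other does. In Ma's setting we obtain the whole interval $|b+1|<(n^\alpha-2)/2$, which \cite[\S15.2]{Ma} restricts further, and we need not have $\pm l_0^\pm>0$.

\begin{corollary}\label{cor}
Under the hypotheses of \cite[Theorem 1]{Ma}, and for the orders used there, the Fredholm maps of that theorem are invertible.
\end{corollary}

The corollary relies on the definitions and results of \cite{Ma}. The proofs of the theorems do not.

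\subsection{Summary of main innovations and future directions}
The proof has three ingredients. The first is a single estimate at the symbolic faces $\dmf$ and $\scf$. It uses a difference quotient along the free flow in place of a commutator, so that the variable orders produce no logarithmic terms. The second is a local decay estimate for $e^{-ith^\alpha}$ with rate governed by $a_\alpha$, which treats the global faces $\dff$ and $\zf$ together. The third is a duality argument, which reduces the global faces to an estimate between functions concentrated there, and gives uniqueness without asymptotic expansions.

Two devices are borrowed. Averaging along the flow is familiar from radial point estimates \cite[Appendix E]{DZ}. The rescaled Mourre estimate, with a conjugate operator vanishing near the origin, follows Bouclet and Burq \cite{BB}; here it must be proved in the presence of resonances.

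We do not prove that (A1), (A2) or the inequalities for $l^\pm_e$ are necessary, and we do not determine all possible $b$ when $\kappa_0=1$. More slowly decaying potentials and systems of four or more bodies are not treated.

\section{Microlocal preliminaries}\label{prelim}

Throughout, $P_\eps=P-i\eps$ and $\hh=\hbar/\ang\zeta$. Implicit constants are independent of $\eps\in(0,1]$, of cells and of dyadic parameters. The operators $P_\eps^{-1}$ and $(P_\eps^*)^{-1}$ preserve the Schwartz space $\cS$.

\subsection{Cells and weights}
At each $z$, use the splitting given by a nearest plane $X_\alpha$, and put
\[
g_y=r^{-2}|dy|^2+|d\eta|^2,\quad g_x=\varrho^{-2}|dx|^2+\omega^{-2}|d\xi|^2,\quad g=r^{1/2}g_y+\hbar^{-1/2}g_x .
\]
Where two planes are at comparable distances, the two choices are equivalent. Cover $\R^n$, with bounded overlap, by cells $Q=B(y_Q,cR_Q)\times B(x_Q,cL_Q)$, where $R_Q=r(z_Q)$ and $L_Q=\varrho(z_Q)$. Take $c$ so small that $r$ and $\varrho$ vary by at most a factor $2$ on a large fixed dilate $Q^*$ of $Q$. Let $\sum\chi_Q^2=1$ be an adapted partition of unity.

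Let $g_Q$ be $g$ with $z$ frozen at $z_Q$. In the variables $X=x/L_Q$, $\Xi=L_Q\xi$, its second summand is $\Lambda^{1/2}|dX|^2+\Lambda^{-3/2}|d\Xi|^2$, where
\[
\Lambda=L_Q\omega\simeq\min(L_Q,\ 1+|\Xi|+L_Q^2/R_Q).
\]
Its first summand is constant. Hence the $g_Q$ are H\"ormander metrics with uniform structure constants and Planck function $O(\hbar^{1/2})$.

For a function $W$ on phase space, let $W_Q$ be its composition with the nearest point retraction of $z$ onto $Q^*$. A \emph{weight} is a positive $W\in S(W,g)$, bounded above and below by powers of $r\ang\zeta$, such that the $W_Q$ are uniformly $g_Q$-admissible.

\begin{lemma}\label{weights}
The functions \eqref{W} are weights. Near $\cC_\alpha$, both $W/(r^{\vl}\varrho^{b})$ and $W'/(r^{\vl}\varrho^{b+2}\rho_{\dff}^{-\kappa})$ are bounded above and below by powers of $\hh$.
\end{lemma}

\begin{proof}
By \eqref{ident}, $W=\ang\zeta^mr^{\vl}\varrho^b\rho_{\dmf}^{\vl+b-\vr}\rho_{\scf}^{2\vl+b-\vv}$ near $\cC_\alpha$. Since $\hbar\lesssim\rho_{\dmf},\rho_{\scf}\lesssim1$ and $\nu=\varrho^2\hbar$, the second assertion follows.

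The fields $r\partial_y$, $\partial_\eta$, $\varrho\partial_x$, $\omega\partial_\xi$ are smooth on $\cM$ and tangent to its boundary. Near $\cC_\alpha$, $\vl$ and $\kappa$ do not depend on $(x,\xi)$, and elsewhere $\hbar\simeq1/r$. Hence each $g_y$-derivative of $W$ or $W'$ costs at most a factor $\log(2r)$, and each $g_x$-derivative at most $\log(2+1/\hbar)$. This gives the symbol estimates and slow variation.

For temperateness, first change $(y,\eta)$. If the $g_y$-distance is at most $R_Q^{-1/2}$, the weight changes by a bounded factor. Otherwise the squared distance in the dual metric $g_Q^\sigma$ is at least $R_Q^{1/2}$, while the weight changes by at most a power of $R_Q\ang{\eta-\eta'}$. The same argument applies in $(x,\xi)$, with $\Lambda$ in place of $R_Q$.
\end{proof}

\subsection{Sobolev spaces}
We use the following facts about the Weyl--H\"ormander calculus \cite{BC}, \cite[Chapter 2]{Ler}. An admissible weight $M$ for a metric $g$ defines a Hilbert space $H(M,g)$, with squared norm $\int M(Y)^2\|\varphi_Y^wu\|^2|g_Y|^{1/2}dY$. Here $\varphi_Y$ is a partition of unity independent of $M$. One has $H(1,g)=L^2$ and $H(M,g)^*=H(1/M,g)$, and $\cS$ is dense. Symbols in $S(M_1,g)$ map $H(M,g)$ to $H(M/M_1,g)$. Some symbol in $S(M,g)$ has an inverse in $S(1/M,g)$ for the Weyl product. All constants depend only on the structure constants.

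Define $H_W$ by the norm
\[
\|u\|_W^2=\sum_Q\|\chi_Qu\|^2_{H(W_Q,g_Q)}.
\]
Let $\Psi(W)$ consist of the sums $\sum\chi_Q'A_Q^w\chi'_Q$. Here $A_Q$ is bounded in $S(W_Q,g_Q)$, and $\chi_Q'$ is an adapted cutoff supported in a fixed dilate of $Q$ well inside $Q^*$. The principal symbol is $\sum(\chi'_Q)^2A_Q$ modulo $S(W\hbar^{1/2},g)$. Neighboring cells have uniformly equivalent metrics, and their weights agree on overlaps. So the local facts give the following.

\begin{itemize}
\item[(C1)] $H_1=L^2$, $H_W^*=H_{1/W}$, and $C_c^\infty$ is dense in $H_W$. If $W_1\lesssim W_2$, then $\|u\|_{W_1}\lesssim\|u\|_{W_2}$. For $0<\theta<1$, $\|u\|_{W_1^\theta W_2^{1-\theta}}\le\|u\|_{W_1}^\theta\|u\|_{W_2}^{1-\theta}$.
\item[(C2)] $\Psi(W_1)$ maps $H_W$ to $H_{W/W_1}$, and it contains the differential operators with symbol in $S(W_1,g)$. Principal symbols multiply, and an element with zero principal symbol lies in $\Psi(W_1\hbar^{1/2})$.
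\end{itemize}

Applying (C2) to cutoffs shows that, up to equivalence, $\|u\|_W$ depends only on the values of $W$ over the cells near $\supp u$. Also $1+\Delta$ is an isomorphism from $H(W_Q,g_Q)$ to $H(W_Q\ang\zeta^{-2},g_Q)$. Therefore, for every weight,
\begin{equation}\label{high}
\|u\|_W\lesssim\|P_\eps u\|_{W\ang\zeta^{-2}}+\|u\|_{W\ang\zeta^{-1}},\qquad u\in\cS.
\end{equation}

\section{The microlocal structure for the three-body Helmholtz operator}

\subsection{Characterization of the flow}
Near $\cC_\alpha$ we have
\[
\sH=2(\nu/r)\,\eta\cdot r\partial_y+2(\xi/\omega)\cdot\varrho\partial_x .
\]
Since $\zeta$ is conserved, the flow is complete and preserves the compact set $\Sigma$. Put $\tau=-z\cdot\zeta/r$, so that
\begin{equation}\label{tau}
\sH\tau=-2(\nu/r)(|\zeta|^2-\tau^2)\le0 .
\end{equation}

\begin{lemma}\label{recur}
Every recurrent point of $\sH$ in $\Sigma$ lies in one of the radial sets of \S\ref{phase}.
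\end{lemma}

\begin{proof}
A function which is monotone along a recurrent orbit is constant on it. By \eqref{tau} and \eqref{ident}, such an orbit lies in $\scf$ or in $\{|\tau|=\lambda\}$.

On $\scf_\alpha$ the variables $\hat y,\zeta,\hat\xi$ are constant. Up to a positive factor,
\[
\sH(\hat x\cdot\hat\xi)=1-(\hat x\cdot\hat\xi)^2,\qquad \sH\rho_{\dff_\alpha}=2(\hat x\cdot\hat\xi)\rho_{\dff_\alpha}(1-\rho_{\dff_\alpha}).
\]
Hence $\hat x=\pm\hat\xi$ and $\rho_{\dff_\alpha}\in\{0,1\}$.

Off $\scf\cup\zf$, the condition $|\tau|=\lambda$ defines $\cR_{\mathrm{2sc},\pm}$. On $(\dmf\cap\zf_\alpha)\setminus\scf_\alpha$ it says that $\eta=-\tau\hat y$. There $v=r\xi/|x|$ is a coordinate, and up to a positive factor
\[
\sH\hat x=v-(v\cdot\hat x)\hat x,\qquad \sH v=-(\tau+v\cdot\hat x)v .
\]
If $v\ne0$, then $\hat v$ is constant and $\hat x\cdot\hat v$ is nondecreasing. So $v=s\hat x$, where $\sH s=-(\tau+s)s$. It follows that $v=0$ or $v=-\tau\hat x$, which are the sets $\cR_{0,\pm}$ and $\cR_{\mathrm{2sc},\pm}$.
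\end{proof}

\subsection{An escape function}

\begin{lemma}\label{escape}
Let the orders be admissible, and let $W_1$ be $W$ or $W\rho_{\dff}^{-\kappa}$. There are $\Theta\in C_c^\infty(\cM)$ and $c>0$ such that $G=e^\Theta W_1^2\nu$ satisfies
\[
H_pG\le-cG/\nu\quad\text{on }\mathcal N=\{\hbar\le c,\ \big||\zeta|-\lambda\big|\le c\}.
\]
\end{lemma}

\begin{proof}
We may normalize the defining functions to be at most $1$. Let $\mathsf s_j$ be the order of $W_1$ at the face $\{\rho_j=0\}$. Then
\[
\sH\log(W_1^2\nu)=f_0+2\sum_j(\sH\mathsf s_j)\,|\log\rho_j|,
\]
where $f_0$ is the smooth function obtained by freezing the orders. Near $\Sigma$ we have $\sH\mathsf s_j\le0$ on $\{\rho_j=0\}$. For $\dmf$ and $\scf$ this is (A1), and for $\zf$ it is (A3). On $\dff$ the field $\sH$ annihilates functions of $(\hat y,\eta)$. Hence $(\sH\mathsf s_j)_+\lesssim\rho_j$, and
\[
f=f_0+2\sum_j(\sH\mathsf s_j)_+|\log\rho_j|
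\]
is continuous near $\Sigma$. It equals $f_0$ on the radial sets.

At $\cR_{\mathrm{2sc},-}$, $\cR_{0,-}$, $\cR_{\mathrm n,\dmf,-}$, $\cR_{\mathrm n,\dff,-}$, the logarithmic derivatives of $(\rho_{\dmf},\rho_{\scf},\rho_{\dff},\omega)$ are positive multiples of
\[
(-1,0,0,0),\qquad(1,0,0,-1),\qquad(-2,1,0,0),\qquad(0,-1,2,0),
\]
respectively. For $W_1=W$, $f_0$ is therefore a positive multiple of
\[
2\vr+1,\qquad 2\vb-2\vr+1,\qquad 4\vr-2\vv+1,\qquad 2\vv-4\vl+1 .
\]
For the other weight, $\vl$ is replaced by $\vl+\kappa$. The signs are reversed at the $+$ sets. By (A2), $f<0$ on all radial sets.

Choose a smooth $\tilde f$ with $\tilde f>f$ on $\Sigma$ and $\tilde f<0$ on the radial sets. For large $T$, the average $T^{-1}\int_0^T\tilde f\circ e^{t\sH}dt$ is negative on $\Sigma$. Otherwise a weak limit of orbit measures would be an invariant probability measure giving $\tilde f$ a nonnegative integral. This contradicts Poincar\'e recurrence and Lemma \ref{recur}. Now let
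\[
\Theta=T^{-1}\int_0^T(T-t)\,\tilde f\circ e^{t\sH}dt,
\]
cut off for large $\zeta$. Then $\sH\Theta+\tilde f$ is the above average. So $\sH\Theta+f<0$ on a neighborhood of $\Sigma$.
\end{proof}

\section{Specification of the variable orders}

\begin{proposition}\label{exist}
Admissible orders exist for every $\kappa$ and $b_\alpha$ allowed by \textup{(A3)} and \textup{(A4)}.
\end{proposition}

\begin{proof}
On $\dmf$, over $U_\alpha$, put
\[
q=\frac{|x|}r,\qquad \Omega=(|\xi|^2+q^2)^{1/2},\qquad w=\frac{\hat x\cdot\xi+\tau q/2}{\Omega}.
\]
The function $w$ is smooth, and it equals $\hat x\cdot\hat\xi$ at $\scf$. We use the last formula on all of $\scf$. We have
\[
\tfrac{|x|}2H_p(\hat x\cdot\xi)=|\xi|^2-(\hat x\cdot\xi)^2,\qquad \tfrac r2H_pq=\hat x\cdot\xi+\tau q .
\]
Together with \eqref{tau}, this shows that where $w=0$, $\sH w$ is a positive multiple of
\[
\Omega^{-2}\big(|\xi|^2-\tfrac12q^2(|\zeta|^2-\tau^2)\big),
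\]
and that $|\xi|\ge|\tau|q/2$ there. Let $Z$ be the subset of $\Sigma\cap\dmf$ where $\nu/r=0$ or $|\tau|=\lambda$. Since $\nu/r\simeq q/\Omega$, we have $\sH w>0$ on $Z\cap\{w=0\}$.

Let $\phi_0$ be smooth and nondecreasing, with $\phi_0(t)=\pm1$ for $\pm t\ge1$. Put $f_\alpha=-\phi_0(w/\delta_0)$. By compactness, if $\delta_0$ is small then $\sH f_\alpha\le0$ near $Z$. Moreover $f_\alpha=\pm1$ near $\cR_{\mathrm{2sc},\pm}$, because $w=\mp\lambda/(2\sqrt{1+\lambda^2})$ there.

Let $\psi_\alpha\in C^\infty(\overline{\R^n})$ be supported in $U_\alpha$ and equal to $1$ near $\cC_\alpha$. Set
\[
\mathsf k=\sum\psi_\alpha f_\alpha+\Big(1-\sum\psi_\alpha\Big)\phi_0(2\tau/\lambda).
\]
A point of $Z$ which does not lie over some $\cC_\alpha$ belongs to $\cR_{\mathrm{2sc},\pm}$, and $\mathsf k$ is constant near it. Hence $\sH\mathsf k\le0$ on a neighborhood of $Z$ in $\dmf$. On the rest of a thin neighborhood of $\Sigma$ in $\dmf$ we have $|\tau|\le\lambda-c$ and $\sH\tau\le-c$, for some $c>0$.

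Take $\phi$ nondecreasing, with $\phi'>0$ on $[c-\lambda,\lambda-c]$ and $\phi(t)=\pm1$ for $\pm t\ge\lambda-c/2$. Define, with cutoffs at large frequency,
\[
\vr=-\tfrac12+3\mathsf k+K\phi(\tau),\qquad \vl=K\phi(-\hat y\cdot\eta),\qquad \vv=-\tfrac12+3f_\alpha+2\vl .
\]
For large $K$, (A1) holds with $\vr_0=-\frac12+3\phi_0(2\tau/\lambda)+K\phi(\tau)$. The quantities in (A2) are, in order,
\[
\pm(K+3),\qquad \pm K+O(1),\qquad \pm3,\qquad \pm3,\qquad \pm3-2\kappa .
\]
Finally, (A3) and (A4) hold with $l_e^\pm=\pm K$.
\end{proof}

\section{Global estimate with symbolic decay}

\begin{proposition}\label{symb}
For admissible orders, every $N$ and $u\in\cS$,
\begin{align}
\|u\|_W&\lesssim\|P_\eps u\|_{W'}+\|u\|_{W\hh^N},\label{s1}\\
\|u\|_{1/W'}&\lesssim\|P^*_\eps u\|_{1/W}+\|u\|_{\hh^N/W'}.\label{s2}
\end{align}
\end{proposition}

\begin{proof}
We prove \eqref{s1} with the smaller weight $W\nu\ang\zeta^{-2}$ in place of $W'$. The same argument with time reversed proves \eqref{s2}. Indeed, $\nu/W'^2$ is, up to a function of $\zeta$, the reciprocal of $W_1^2\nu$ for $W_1=W\rho_{\dff}^{-\kappa}$. So Lemma \ref{escape} supplies an escape function for the backward flow. Also $\nu\ang\zeta^{-2}/W'\le1/W$.

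Let $G$ be given by Lemma \ref{escape} for $W_1=W$. Let $\beta\in C_c^\infty(\R^n_\zeta)$ equal $1$ near $|\zeta|=\lambda$ and be supported where $||\zeta|-\lambda|<c$. Choose $\chi\in C_c^\infty((0,\infty))$ with $\sum_\mu\chi(t/\mu)^2=1$ over dyadic $\mu$. For $I=(Q,\mu)$ put
\[
\chi_I=\chi_Q\,\chi(\omega/\mu),\qquad A_I=G^{1/2}\beta\chi_I,\qquad \nu_I=L_Q/\mu,\qquad t_I=\theta\nu_I .
\]
Here $\theta$ is small, and we keep only those $I$ for which $L_Q\mu$ exceeds a large constant.

On $\supp A_I$, a time $t\le t_I$ moves $x$ by $O(\theta L_Q)$ and $y$ by $O(\theta R_Q)$, and $\Phi_t$ distorts $g_Q$ by a bounded factor. The trajectories involved stay in $\mathcal N$, so that
\begin{equation}\label{decr}
G\circ\Phi_t\le e^{-c't/\nu_I}G\quad\text{on }\supp(A_I\circ\Phi_t),\qquad 0\le t\le t_I .
\end{equation}
In particular, $A_I\circ\Phi_t$ is bounded in $S(W\nu^{1/2},g)$.

Let $\tilde\chi_Q$ be an adapted cutoff equal to $1$ near all these supports. Put $v=\tilde\chi_Qu$ and $P^0_\eps=\Delta-\lambda^2-i\eps$. Duhamel's formula gives
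\[
v=e^{-it_IP^0_\eps}v+i\int_0^{t_I}e^{-itP_\eps^0}P^0_\eps v\,dt .
\]
Since $A^we^{-it\Delta}=e^{-it\Delta}(A\circ\Phi_t)^w$ exactly, we obtain
\begin{multline}\label{duh}
t_I^{-1}\Big(\|A_I^wv\|^2-(1+\theta^2)\|(A_I\circ\Phi_{t_I})^wv\|^2\Big)\\
\le(1+\theta^{-2})\int_0^1\|t_I^{1/2}(A_I\circ\Phi_{st_I})^wP^0_\eps v\|^2ds .
\end{multline}

We sum over $I$. For fixed $Q$ the supports for different $\mu$ have bounded overlap. Hence sums over $\mu$ with arbitrary signs are bounded in the same symbol classes, and averaging over the signs lets us apply the calculus to sums of squares.

On the right, $t_I^{1/2}A_I\circ\Phi_{st_I}$ is bounded in $S(W\nu,g)$ and has bounded $\zeta$-support. The commutator $[\Delta,\tilde\chi_Q]$ lies in $\Psi(\nu^{-1}\ang\zeta)$ and is supported away from this symbol. The potential lies in $\Psi(\varrho^{-2})=\Psi(\hbar/\nu)$. So the sum of the right sides is at most
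\[
C_\theta\big(\|P_\eps u\|^2_{W\nu\ang\zeta^{-2}}+\|u\|^2_{W\hbar^{1/2}}\big).
\]

The sum of the left sides is the quadratic form of an operator in $\Psi(W^2)$ with principal symbol
\[
B=\sum_It_I^{-1}\big(A_I^2-(1+\theta^2)(A_I\circ\Phi_{t_I})^2\big).
\]
By \eqref{decr} and Taylor's formula for $\chi_I^2\circ\Phi_{t_I}$, the $I$th term is at least
\[
G\beta^2\big(c''\chi_I^2/\nu_I-H_p\chi_I^2-C\theta/\nu_I\big)
\]
near $\supp\chi_I$, and it vanishes elsewhere. Where $\hbar$ is small we have $\sum\chi_I^2=1$, and so $\sum H_p\chi_I^2=0$. Fixing $\theta$ small gives $B\gtrsim W^2\beta^2$ there. Consequently, for large $C$,
\[
B+W^2(1-\beta)^2+CW^2\hbar^{1/2}=E^2,\qquad E\in S(W,g),\quad E\gtrsim W .
\]

Write $\Op$ for a quantization in $\Psi$. By (C2), $\|u\|_W\lesssim\|\Op(E)u\|+\|u\|_{W\hbar^{1/2}}$. Dividing $W(1-\beta)$ by $|\zeta|^2-\lambda^2-i\eps$ gives
\[
\|\Op(W(1-\beta))u\|\lesssim\|P_\eps u\|_{W\ang\zeta^{-2}}+\|u\|_{W\hbar^{1/2}}.
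\]
Combining these estimates,
\[
\|u\|_W\lesssim\|P_\eps u\|_{W\nu\ang\zeta^{-2}}+\|u\|_{W\hbar^{1/4}}.
\]
By \eqref{high} with weight $W\hbar^{1/4}$, the last term can be replaced by $\|u\|_{W\hh^{1/4}}$. The interpolation inequality in (C1) then replaces it by $\|u\|_{W\hh^N}$.
\end{proof}

\section{Low energy decay for the subsystems}

Fix $\alpha$, and write $h=h^\alpha$, $V=V^\alpha$. Let $\sum\chi_L(x)=1$ be a dyadic partition, with $L=1,2,4,\dots$ and $\ang x\simeq L$ on $\supp\chi_L$. For a large even integer $M$ put $\Pi_L=\ang{LD_x}^{-M}\chi_L$. The symbol estimates for $V$ give
\begin{equation}\label{hM}
\|h^{M/2}\Pi_L^*\|\lesssim L^{-M},
\end{equation}
and the range of $h^{M/2}\Pi_L^*$ is supported in $\supp\chi_L$.

\begin{proposition}\label{decay}
Given $J$ and $0<s<a$, the following hold for large $M$. Part \textup{(a)} holds also when $a=0$.
\begin{itemize}
\item[(a)] If $F\in C_c^\infty((0,\infty))$, then $\|\Pi_Le^{-ith}F(h)\Pi_{L'}^*\|\lesssim(LL'\ang t)^{-J}$.
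\item[(b)] If $F\in C_c^\infty(\R)$ equals $1$ near $0$ and vanishes at the negative eigenvalues, then
\[
\|\Pi_Le^{-ith}F(h)\Pi_{L'}^*\|\lesssim(LL')^s(|t|+L^2+L'^2)^{-s}.
\]
\end{itemize}
\end{proposition}

We need two lemmas. In this section $\chi$ is a cutoff equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\begin{lemma}\label{bern}
If $0<s<a$, then $\|\ang x^{-s}1_{[0,\mu^2]}(h)\|\lesssim\mu^s$ for $\mu>0$.
\end{lemma}

\begin{proof}
For $s$ outside a discrete set, $\Delta$ is Fredholm from
\[
\{u:(\ang x\partial_x)^\gamma u\in\ang x^sL^2,\ |\gamma|\le2\}
\]
to $\ang x^{s-2}L^2$ \cite{LM}. By H\"older's inequality we may increase $s$ slightly, and so assume that it avoids this set. The potential is a compact perturbation, and $h$ is injective on this space because $s<a$. Thus
\[
\|\ang x^{-s}u\|\le C\|\ang x^{2-s}hu\| .
\]

Let $\Gamma\le1$ be the norm to be estimated. Let $c$ be small, and assume $\mu\le c$, as we may. Apply the last inequality to $\chi(\mu x/c)u$, where $u=1_{[0,\mu^2]}(h)v$ and $\|v\|=1$. The term containing $hu$ is at most
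\[
C(c/\mu)^2\|\ang x^{-s}hu\|\le Cc^2\Gamma .
\]
The commutator term is at most $C_c\mu^s$, by the interior elliptic estimate on $|x|\simeq c/\mu$. The same bound holds for $\ang x^{-s}(1-\chi(\mu x/c))u$. Hence $\Gamma\le Cc^2\Gamma+C_c\mu^s$.
\end{proof}

Let $h_\mu=\Delta+V_\mu$ with $V_\mu=\mu^{-2}V(x/\mu)$. It is unitarily equivalent to $h/\mu^2$. On any region $|x|\ge c$, $V_\mu$ is $O(\mu^\delta)$ as a symbol of order $-2$. So interior elliptic estimates hold there uniformly for $0<\mu\le1$.

\begin{lemma}\label{mourre}
Let $J\ge0$ and $\varphi\in C_c^\infty(\R)$. Then $\ang x^J\varphi(h_\mu)\ang x^{-J}$ is bounded uniformly for $0<\mu\le1$. If $\supp\varphi\subset(0,\infty)$, then
\[
\|\ang x^{-J}e^{-ith_\mu}\varphi(h_\mu)\ang x^{-J}\|\lesssim\ang t^{-J}
\]
for each fixed $\mu$. If also $a>0$, this is uniform over dyadic $\mu\le1$.
\end{lemma}

\begin{proof}
Let $\mathcal Z=(1-\chi)x$ and $A=\frac12(\mathcal Z\cdot D+D\cdot\mathcal Z)$. The iterated commutators of $h_\mu$ with $A$, or with a component of $\mathcal Z$, are differential operators of order at most two. Their coefficients are uniformly bounded and supported in $|x|\ge1$, so they are uniformly $h_\mu$-bounded. By the Helffer--Sj\"ostrand formula, the corresponding commutators of $\varphi(h_\mu)$ are uniformly bounded. Since $\ang{\mathcal Z}\simeq\ang x$, the first assertion follows. With elliptic estimates on $|x|\ge1/2$, it also shows that $\ang A^J\varphi(h_\mu)\ang x^{-J}$ is uniformly bounded.

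We now use \cite[Theorem 1.1 and the remarks after it]{HSS}. Suppose that all iterated commutators of $A$ with $f(H)$, $f\in C_c^\infty$, are bounded, and that $1_I(H)\,i[H,A]\,1_I(H)\ge c\,1_I(H)$ for an open interval $I$ and some $c>0$. Then
\[
\|\ang A^{-J}e^{-itH}\varphi(H)\ang A^{-J}\|\lesssim\ang t^{-J},\qquad \varphi\in C_c^\infty(I).
\]
Applied to a direct sum of the $h_\mu$, this gives uniform constants. So it suffices to prove the Mourre estimate near each $E>0$, uniformly in $\mu$.

We have
\[
i[h_\mu,A]=2h_\mu-2\chi h_\mu+T-(1-\chi)(2V_\mu+x\cdot\nabla V_\mu),
\]
where $T$ is a fixed second order operator supported in $1\le|x|\le2$. For fixed $\mu$ the last three terms are compact between spectral projections, and $h_\mu$ has no positive eigenvalue. This gives the Mourre estimate for fixed $\mu$.

For small $\mu$ the last term is $O(\mu^\delta)$. It remains to show that $\|1_{|x|\le2}1_I(h_\mu)\|\to0$ as $\mu\to0$ and $I$ shrinks to $E$. Suppose not, and let $u_j$ be unit vectors in these spectral subspaces with $\|1_{|x|\le2}u_j\|\ge c$. Lemma \ref{bern} gives $\|1_{|x|\le\sigma}u_j\|\lesssim(\sigma+\mu_j)^s$ for some $s>0$. So a subsequence converges locally, away from $0$, to a nonzero $u\in L^2$ with $(\Delta-E)u=0$ for $x\ne0$. By Rellich's theorem $u$ vanishes near infinity. By analyticity $u=0$, a contradiction.
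\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $\tilde\varphi\in C_c^\infty((0,\infty))$. By \eqref{hM} and the first part of Lemma \ref{mourre},
\[
\|\ang{\mu x}^J\tilde\varphi(h/\mu^2)\Pi_L^*\|\lesssim(\mu L)^{J-M},\qquad \mu L\ge1 .
\]
Taking $\mu=1$ and using the second part of Lemma \ref{mourre} proves (a).

For $\mu L\le1$ the same norm is $O(1)$ for every $J$. For $J=0$ it is $O((\mu L)^{s'})$ whenever $s<s'<a$, by Lemma \ref{bern}. By H\"older's inequality it is $O((\mu L)^s)$ for every $J$.

In case (b), zero is not an eigenvalue. So, up to a term covered by (a), $F(h)$ is a strongly convergent sum of operators $\varphi(h/\mu^2)$ over dyadic $\mu\le1$, with $\varphi\in C_c^\infty((0,\infty))$. Insert $\tilde\varphi(h/\mu^2)$ on both sides, where $\tilde\varphi=1$ on $\supp\varphi$. The term with index $\mu$ contributes at most a constant times
\[
(\mu L)^s(\mu L')^s\ang{\mu L}^{-J}\ang{\mu L'}^{-J}\ang{\mu^2t}^{-J}.
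\]
Summing over $\mu$, with $J>2s$, proves (b).
\end{proof}

\section{Decay estimate at the global faces}

In this section $\mathcal A=\{\alpha\}$, so that $P=\Delta_y+h-\lambda^2$.

\begin{proposition}\label{core}
For admissible orders, large $N$ and $f\in\cS$,
\[
\|P_\eps^{-1}f\|_{W\hh^N}\lesssim\|f\|_{W'\hh^{-N}}.
\]
\end{proposition}

\subsection{Reduction to dyadic pieces}
For $e\in\mathcal E_\alpha$, let $\phi_e\in C_c^\infty$ equal $1$ near $S_e$ and be supported where (A3) holds. Let $F_e\in C_c^\infty(\R)$ equal $1$ near $e$. Take the supports of the $F_e$ disjoint, and so small that $|E+|\eta|^2-\lambda^2|\ge c$ for $E\in\supp F_e$ and $\eta\in\supp(1-\phi_e)$. Write
\[
P_\eps^{-1}=\sum_e\cT_e+\cT_\infty,\qquad \cT_e=\phi_e(D_y)F_e(h)P_\eps^{-1}.
\]

For $\cT_\infty$ we prove the stronger estimate in which $\kappa=0$. For $\cT_e$ we may replace $\kappa$ by the constant $\kappa_e$. Indeed, $\cT_e=\cT_e\tilde\phi(D_y)$ for a cutoff $\tilde\phi$ supported where $\kappa=\kappa_e$. The part of $\tilde\phi(D_y)$ acting between neighboring cells lies in $\Psi(\rho_{\dff}^{\kappa_e-\kappa})$, since its symbol is $O(r^{-\infty})$ off $\supp\tilde\phi$. The remainder gains every power of $r$ and loses no derivatives, which suffices after increasing $N$. So let $\kappa$ be constant, and put $b'=b+2-2\kappa$.

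Let $\sum\chi_R(y)=1$ be a dyadic partition, and let $g_R=R^{1/2}(R^{-2}|dy|^2+|d\eta|^2)$. Extend $\vl$ smoothly, at scale $R$, from a neighborhood of $\supp\chi_R$. Choose invertible symbols $\sigma_R^\pm\in S(R^{\pm\vl}\ang\eta^{-M},g_R)$, and put
\[
A_R=(\sigma_R^+)^w\chi_R,\qquad B_R=(\sigma_R^-)^w\chi_R .
\]
If $N$ is large in terms of $M$, then
\begin{align*}
\|u\|^2_{W\hh^N}&\lesssim\sum_{R,L}L^{2b}\ang{L^2/R}^{-2M}\|A_R\Pi_Lu\|^2,\\
\|u\|^2_{\hh^N/W'}&\lesssim\sum_{R,L}R^{-2\kappa}L^{-2b'}\ang{L^2/R}^{-2M}\|B_R\Pi_Lu\|^2 .
\end{align*}
To see the first bound, write
\[
\chi_R\chi_Lu=((\sigma_R^+)^w)^{-1}\ang{LD_x}^MA_R\Pi_Lu .
\]
Suppose $L\le R$. On the boundedly many relevant cells, the operator acting on $A_R\Pi_Lu$ has symbol in $S(R^{-\vl}\hh^{-2M},g_Q)$, and $\ang{L^2/R}\lesssim\hh^{-1}$. Lemma \ref{weights} then gives the bound. If $L>R$, then $\hh\lesssim(L\ang\zeta)^{-1}$, and polynomial bounds suffice. The second inequality is proved in the same way, using $\rho_{\dff}\le\varrho^2/r$.

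Dualizing the second inequality, it suffices to show that for $\cT=\cT_e$ and $\cT=\cT_\infty$ the matrix of operators
\begin{equation}\label{matrix}
L^bL'^{-b'}R'^{-\kappa}\ang{L^2/R}^{-M}\ang{L'^2/R'}^{-M}\,A_R\Pi_L\,\cT\,\Pi_{L'}^*B_{R'}^*,
\end{equation}
indexed by $(R,L)$ and $(R',L')$, is bounded on $\ell^2(L^2)$. We write $R_*=\max(R,R')$.

\subsection{Estimates in the free variables}

\begin{lemma}\label{regular}
Let $J$ be large in terms of $n$ and $\sup|\vl|$, and let $M>J+n$. Let $\mathsf m(\eta)$ be operator valued, with $\|\partial^\gamma\mathsf m\|\le\ang\eta^J$ for $|\gamma|\le J$. Then
\[
\|A_R\mathsf m(D_y)B_{R'}^*\|\lesssim\min(R/R',R'/R).
\]
\end{lemma}

\begin{proof}
The function $\mathsf m\ang\eta^{-M}$ is the Fourier transform of a kernel of norm $O(\ang w^{-J})$. Let $\tau_w$ be translation by $w$. The operator $A_R\ang{D_y}^M\tau_wB_{R'}^*$ has norm $O(R_*^C)$, where $C$ depends only on $\sup|\vl|$. If $R\simeq R'$ and $|w|\le R^{1/2}$, its norm is $O(1)$, since $R^{\vl(y+w)-\vl(y)}\lesssim1$. If $R$ and $R'$ are not comparable, it vanishes unless $|w|\gtrsim R_*$. In all cases its norm is $O(\ang w^{2C+1}\min(R/R',R'/R))$. Now integrate in $w$.
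\end{proof}

\begin{lemma}\label{shell}
Let $K(t)$ be a strongly continuous family of operators on an auxiliary Hilbert space, with $\|K(t)\|\le k(t)\lesssim1$ and $k$ nonincreasing. There are $C_0,c>0$ such that, for every $J$, the operator
\[
\int_0^\infty A_R\phi_e(D_y)e^{-it\Delta_y}B_{R'}^*\otimes K(t)\,dt
\]
has norm at most a constant times
\[
R_*^{-J}+\begin{cases}
\int_0^Rk(t)\,dt,& C_0^{-1}\le R/R'\le C_0,\\[2pt]
(RR')^{1/2}(R/R')^{l_e^+}k(cR_*),& R'>C_0R,\\[2pt]
(RR')^{1/2}(R/R')^{l_e^-}k(cR_*),& R>C_0R'.
\end{cases}
\]
\end{lemma}

\begin{proof}
On $\supp\phi_e$ we have $|\eta|\simeq1$. By nonstationary phase, the times $t\ge CR_*$ contribute $O(R_*^{-\infty})$. In the last two cases so do the times $t\le cR_*$. For $t\le CR_*$, the flow $\Phi_t$ distorts $g_{R_*}$ by a bounded factor.

In the first case, commute $e^{-it\Delta_y}$ to the left. We are left with a composition in the $g_R$ calculus. Modulo $O(R^{-\infty})$, its symbol is supported where $y$ and $y+2t\eta$ lie in the dyadic shells and $\eta\in\supp\phi_e$. There its weight is at most a constant times $R^{\vl(y+2t\eta,\eta)-\vl(y,\eta)}$, which is at most $1$ by (A3). So the integrand has norm $O(k(t))$.

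In the second case, let $\vartheta(y,\eta)$ be a cutoff equal to $1$ near $\hat y=-\hat\eta$ and supported where $\vl=l_e^+$. Forward rays from the support of $(1-\vartheta)\chi_{R'}$ stay at distance $\gtrsim R'$ from the origin. If $C_0$ is large, they therefore contribute $O(R'^{-\infty})$, by the same commutation. Let $\tilde\phi=1$ on $\supp\phi_e$ be supported where (A3) holds. Then
\[
\|\tilde\phi(D_y)\vartheta^wB_{R'}^*\|\lesssim R'^{-l_e^+},\qquad \|A_R\tilde\phi(D_y)\ang{y/R}\|\lesssim R^{l_e^+}.
\]
The second bound holds because $\vl\le l_e^+$ near $S_e$, by monotonicity.

We also have the local smoothing estimate
\[
\int\|\ang{y/R}^{-1}\phi_e(D_y)e^{-it\Delta_y}f\|^2dt\lesssim R\|f\|^2 ,
\]
for $f$ with values in any Hilbert space. It follows by localizing to $|\eta_j|\ge c$ and applying Plancherel's theorem in $t$ and the variables $y_i$, $i\ne j$. Since $K(t)$ commutes with operators in $y$, the Cauchy--Schwarz inequality on $cR'\le t\le CR'$ gives the stated bound.

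The third case follows by taking adjoints, reversing time, and using $\vl\ge l_e^-$.
\end{proof}

\subsection{Proof of Proposition \ref{core}}

\emph{The term $\cT_\infty$.} This is a Fourier multiplier $\mathsf m(D_y)$ whose values are functions of $h$. We claim that, given $J$, for large $M$ and $|\gamma|\le J$,
\[
\|\Pi_L\partial^\gamma\mathsf m(\eta)\Pi_{L'}^*\|\lesssim\ang\eta^J\min(L/L',L'/L)^J .
\]
The terms $(1-\phi_e(\eta))F_e(h)(h+|\eta|^2-\lambda^2-i\eps)^{-1}$ and their $\eta$-derivatives are functions of $h$ from a bounded subset of $C_c^\infty$. They are bounded on all weighted $L^2$ spaces by Lemma \ref{mourre}, which gives the claim for them.

The remaining term is $(1-\sum F_e(h))(h+|\eta|^2-\lambda^2-i\eps)^{-1}$. Split it smoothly into a part supported in $h\ge2\lambda^2$ and a part compactly supported in $h>0$. For the first, use $\|1_{[2\lambda^2,\infty)}(h)\Pi_L^*\|\lesssim L^{-M}$, which follows from \eqref{hM}. For the second, write powers of the resolvent as time integrals and use Proposition \ref{decay}(a). This proves the claim.

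By Lemma \ref{regular}, the entries of \eqref{matrix} have norm at most a constant times
\[
L^bL'^{-b-2}\min(L/L',L'/L)^J\min(R/R',R'/R).
\]
Schur's test applies.

\emph{The terms $\cT_e$.} We have
\[
\cT_e=i\int_0^\infty\phi_e(D_y)e^{-it\Delta_y}\otimes F_e(h)e^{-it(h-\lambda^2-i\eps)}dt ,
\]
so Lemma \ref{shell} applies. The errors $R_*^{-J}$ are summable when $J$ and $M$ are large.

Suppose first that $e<0$, or that $e=0$ and $(a,b,\kappa_0)=(0,0,1)$. Then $\kappa=1$ and $b'=b$. The operator matrix $(L^bL'^{-b}\Pi_LF_e(h)e^{-ith}\Pi_{L'}^*)_{L,L'}$ is uniformly bounded on $\ell^2(L^2)$. For $e<0$ this holds because the eigenfunctions are Schwartz, and for $e=0$ because $b=0$. Take this matrix, times the scalar exponential, as $K(t)$, with $k$ constant, and discard the factors $\ang{\cdot}^{-M}$. The $(R,R')$ block of \eqref{matrix} is then bounded by $1$, $(R/R')^{l_e^++1/2}$ and $(R/R')^{l_e^-+1/2}$ in the three cases, up to constants. By (A4), Schur's test applies.

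In the remaining case, $e=0$, and (A4) lets us choose $0<s<a$, $s\ne1$, with
\[
s+b>0,\qquad s-b'>0,\qquad \pm(2l_0^\pm+b+1)>-s .
\]
By Proposition \ref{decay}(b) we may take $k(t)=C(LL')^s(t+L^2+L'^2)^{-s}$. Put $X=L/\sqrt R$ and $X'=L'/\sqrt{R'}$. Then
\[
L^bL'^{-b'}R'^{-\kappa}=X^bX'^{-b'}R^{b/2}R'^{-b/2-1}.
\]
So in the three cases the entries of \eqref{matrix} are bounded by $X^{s+b}X'^{s-b'}\ang X^{-2M}\ang{X'}^{-2M}$ times
\[
\int_0^1(t+X^2+X'^2)^{-s}dt,\qquad (R/R')^{l_0^++(b+1+s)/2},\qquad (R/R')^{l_0^-+(b+1-s)/2},
\]
respectively. The last two factors decay geometrically in $|\log(R/R')|$, and the prefactor is summable in $L$ and $L'$. The integral is bounded if $s<1$. If $s>1$, it is $O(X_*^{2-2s})$, where $X_*=\max(X,X')$. In that case the entry is at most a constant times
\[
(X/X_*)^{s+b}(X'/X_*)^{s-b'}X_*^{2\kappa}\ang{X_*}^{-2M}.
\]
Since $\kappa\ge0$, Schur's test applies in every case.\qed

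\section{Proof of Theorem \ref{T2}}\label{proof2}

Existence of admissible orders is Proposition \ref{exist}. Below, $u,f,g\in\cS$ unless otherwise stated. By \eqref{ident} and $\kappa\le1$,
\begin{equation}\label{loss}
W'\lesssim r\ang\zeta^{-2}W .
\end{equation}

\subsection{One collision plane}
Suppose that $\mathcal A=\{\alpha\}$. The adjoint of Proposition \ref{core}, inserted in \eqref{s2}, gives
\[
\|(P_\eps^*)^{-1}g\|_{1/W'}\lesssim\|g\|_{\hh^{-N}/W}.
\]
By duality, $\|P_\eps^{-1}f\|_{W\hh^N}\lesssim\|f\|_{W'}$. Inserting this in \eqref{s1}, and dualizing once more, we get
\begin{equation}\label{one}
\|u\|_W\lesssim\|P_\eps u\|_{W'},\qquad \|u\|_{1/W'}\lesssim\|P_\eps^*u\|_{1/W}.
\end{equation}

\subsection{Several collision planes}
Fix $\alpha$. In each $U_\beta$ with $\beta\ne\alpha$, replace $\vr$ by $\vr_0$. By (A1), this gives admissible orders for the single plane $X_\alpha$ which are unchanged over $U_\alpha$. They remain admissible if $\vr$ is changed by a small constant $\pm\sigma$.

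Let $\psi_\alpha\in C^\infty(\overline{\R^n})$ be supported in the interior of $U_\alpha$ and equal to $1$ near $\cC_\alpha$. Put $I_\alpha=\sum_{\beta\ne\alpha}V^\beta$. Apply \eqref{one} to $\psi_\alpha u$, with order $\vr-\sigma$:
\[
\|\psi_\alpha u\|_{W\rho_{\dmf}^\sigma}\lesssim\|P_\eps u\|_{W'}+\|[\Delta,\psi_\alpha]u\|_{W'\rho_{\dmf}^\sigma}+\|I_\alpha\psi_\alpha u\|_{W'}.
\]
The commutator lies in $\Psi(r^{-1}\ang\zeta)$ and is supported where $\rho_{\dmf}\simeq1/r$. Also $I_\alpha\psi_\alpha\in\Psi(r^{-2})$. By \eqref{loss}, both errors are bounded by $\|u\|_{W(r\ang\zeta)^{-\sigma}}$.

We have $\hh^N\lesssim\rho_{\dmf}^\sigma$ everywhere, and $\hh\lesssim(r\ang\zeta)^{-1}$ on $\supp(1-\sum\psi_\alpha)$. So the error term in \eqref{s1} is bounded by $\|P_\eps u\|_{W'}+\|u\|_{W(r\ang\zeta)^{-\sigma}}$. The same argument, with order $\vr+\sigma$, applies to \eqref{s2}. By interpolation, for every $N$,
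\begin{align}
\|u\|_W&\lesssim\|P_\eps u\|_{W'}+\|u\|_{(r\ang\zeta)^{-N}},\label{g1}\\
\|u\|_{1/W'}&\lesssim\|P_\eps^*u\|_{1/W}+\|u\|_{(r\ang\zeta)^{-N}}.\label{g2}
\end{align}

\subsection{Existence and uniqueness}
The number $\lambda^2>0$ is neither an eigenvalue nor a threshold \cite{FH}. Hence $r^{-1}(P\mp i\eps)^{-1}r^{-1}$ is bounded on $L^2$ uniformly in $\eps$, and converges in norm as $\eps\to0$ \cite{PSS}. See \cite[\S1.2]{AIIS} for these statements in the present geometric setting.

With \eqref{g2}, this gives $\|(P_\eps^*)^{-1}g\|_{1/W'}\lesssim\|g\|_{(r\ang\zeta)^N}$ for large $N$. By duality, $\|P_\eps^{-1}f\|_{(r\ang\zeta)^{-N}}\lesssim\|f\|_{W'}$. Now \eqref{g1} shows that $P_\eps^{-1}:H_{W'}\to H_W$ is uniformly bounded. So is its adjoint $H_{1/W}\to H_{1/W'}$.

The weights $W(r\ang\zeta)^{\pm\sigma}$ also have admissible orders. So for $f\in\cS$, the family $P_\eps^{-1}f$ is bounded in $H_{W(r\ang\zeta)^\sigma}$ and converges in $rL^2$. By interpolation it converges in $H_W$, and by density this extends to all $f\in H_{W'}$. The limit solves $Pu=f$, so $P:\cX_+\to\cY_+$ is onto. The same holds with the other sign.

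Finally, let $u\in H_W$ satisfy $Pu=0$. Given $g\in\cS$, let $v=(P+i0)^{-1}g\in H_{1/W'}$. Let $\chi_T=\chi(z/T)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then
\begin{equation}\label{pair}
\ang{u,\chi_Tg}=\ang{P\chi_Tu,v}=\ang{[\Delta,\chi_T]u,v}.
\end{equation}
The commutators are bounded in $\Psi(r^{-1}\ang\zeta)$. By \eqref{loss} they are uniformly bounded from $H_W$ to $H_{W'}$, and by density of $C_c^\infty$ they tend strongly to zero. Hence $\ang{u,g}=0$, and so $u=0$. The other sign is symmetric.\qed

\section{Proof of Theorem \ref{T3}}

\subsection{Consequences of the Fredholm property}
The Fredholm property gives the first of the estimates
\begin{equation}\label{far}
\|u\|_W\lesssim\|Pu\|_{W'},\qquad \|u\|_{1/W'}\lesssim\|Pu\|_{1/W},\qquad u\in C_c^\infty,
\end{equation}
up to a finite rank error. Pairing $u$ with the range of $P$ and with a finite dimensional complement gives the second, again up to a finite rank error. Bounded sequences whose supports escape to infinity tend weakly to zero. So \eqref{far} holds for $u$ supported outside a large ball.

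Fix $\alpha$ and $e\in\mathcal E_\alpha$, and suppose that $\kappa_e<1$. Take $\eta_0\in S_e$. Put $l=l_e^+$, $b'=b+2-2\kappa_e$ and $R=L^2$, with $L$ large. Let $\tilde u$ be supported where $|y+R\hat\eta_0|\le cR$ and $|x|\le2L$. If $c$ is small, Lemma \ref{weights} and (A3) show that over this set
\[
W\lesssim R^lL_Q^b\ang{L_Q\xi}^J\ang{R^{1/4}(\eta-\eta_0)}^J
\]
for some $J$. The right side is a $g_Q$-admissible weight, and its norm is given by a Fourier multiplier. Hence
\begin{equation}\label{test}
\|e^{i\eta_0\cdot y}\tilde u\|_W\lesssim R^l\sum_{|\gamma|+|\gamma'|\le2J}\|\ang x^b(\ang x\partial_x)^\gamma(R\partial_y)^{\gamma'}\tilde u\| .
\end{equation}
The same holds for $W'$, with $(l,b)$ replaced by $(l+\kappa_e,b')$. It holds for $1/W$ and $1/W'$ with the opposite exponents.

\subsection{Quasimodes}
Let $\psi\ne0$ solve $h^\alpha\psi=e\psi$. Put
\[
u=R^{-n_\alpha/2}\,\psi(x)\,\chi(x/L)\,\chi\big(2(y+R\hat\eta_0)/(cR)\big)\,e^{i\eta_0\cdot y},
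\]
where each $\chi$ is a cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. The other potentials are $O(R^{-2})$ on $\supp u$. So $e^{-i\eta_0\cdot y}Pu$ is $R^{-1-n_\alpha/2}$ times a combination of $\psi$ and $\ang x\partial_x\psi$. Its coefficients remain bounded under $\ang x\partial_x$ and $R\partial_y$.

If $e<0$, take $\psi$ to be an eigenfunction. Then \eqref{test} gives $\|Pu\|_{W'}\lesssim R^{l+\kappa_e-1}$. Pairing $u$ with $\ang x^{2b}u$ and using \eqref{test} for $1/W$ gives $\|u\|_W\gtrsim R^l$. This contradicts \eqref{far}.

Now let $e=0$, and put $S(L)=\|\ang x^b\psi\|_{L^2(|x|\le L)}$. Interior elliptic estimates on dyadic shells control the derivatives of $\psi$ by $\psi$, with constants independent of $\psi$. The same two computations give
\[
\|Pu\|_{W'}\lesssim R^l\big\|(\ang x/L)^{2-2\kappa_0}\ang x^b\psi\big\|_{L^2(|x|\le4L)},\qquad \|u\|_W\gtrsim R^l\,\frac{S(L)^2}{S(4L)} .
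\]
Suppose that $b\le-a$. Given $T>1$, choose $\sigma>0$ with $(4T)^\sigma<1+1/T$. By the definition of $a$, we can choose $\psi$ with $S(L)=O(L^\sigma)$. Then there are arbitrarily large $L$ with
\[
S(4L)\le(1+1/T)\,S(L/T).
\]
For such $L$, splitting the norm at $|x|=L/T$ gives
\[
\|Pu\|_{W'}\lesssim(T^{2\kappa_0-2}+T^{-1/2})\|u\|_W .
\]
For large $T$ this contradicts \eqref{far}. Hence $b>-a$. The second estimate in \eqref{far} has the same form, with $-b'$ in place of $b$. It gives $b'<a$, that is, $b<a-2+2\kappa_0$.\qed

\section{Proof of Corollary \ref{cor}}

The orders of \cite[\S7]{Ma} have $\kappa=0$ and $\vv=\vr+\vl$. They satisfy (A1)--(A3) by the construction in \cite[\S\S7.2--7.3]{Ma}, together with $\pm l_0^\pm>0$ and $|b+1|<(n^\alpha-2)/2$. Ma's spectral hypothesis says that $\mathcal E_\alpha=\{0\}$ and $a_\alpha\ge n^\alpha/2$. So (A4) holds as well.

We claim that if a weight $W_1$ dominates the weight of one of Ma's spaces, and its order $m$ is large enough, then $H_{W_1}$ embeds in that space. Indeed, the norms in \cite[\S5.6]{Ma} are built from two kinds of objects. The first are the three-cone Sobolev spaces. These are defined by the vector fields $\partial_y$ and $\rho_{\cf}^{-1}\partial_x$, by powers of defining functions, and by duality, so they belong to the scale of \S\ref{prelim}. The second are finitely many elliptic operators, whose choice is immaterial and which can be taken properly supported. They are quantizations in coordinates which, on each cell, are obtained from $(y/R_Q,x/L_Q)$ by a uniformly smooth change of variables fixing $y$. By coordinate invariance of the local calculus, they have the mapping properties (C2), up to a fixed power of $\ang\zeta$. This proves the claim.

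Admissibility is unaffected by $m$ and by the values of $\vr,\vv$ at large frequencies, and it is preserved by multiplying $W$ by $(r\ang\zeta)^{\pm\sigma}$. By Theorem \ref{T2} and the claim, $(P\mp i0)^{-1}g$ therefore lies in Ma's space $\cX_\pm$ for every $g\in\cS$. The ranges of Ma's maps thus contain the dense subspace $\cS$. They are closed by \cite[Theorem 1]{Ma}, so the maps are onto.

Let $u$ lie in the kernel of Ma's map on $\cX_+$, and let $v=(P+i0)^{-1}g$ with $g\in\cS$. As in \eqref{pair},
\[
\ang{u,\chi_Tg}=-\ang{u,[\Delta,\chi_T]v}.
\]
By \S\ref{proof2}, $[\Delta,\chi_T]v\to0$ in $H_{1/W}$ for every admissible $W$. By the claim, it tends to zero in Ma's space $\cY_-$, which is dual to the Sobolev space containing $u$. Hence $u=0$. The other sign is symmetric.\qed

\begin{thebibliography}{99}

\bibitem{AIIS} T. Adachi, K. Itakura, K. Ito and E. Skibsted, \emph{New methods in spectral theory of $N$-body Schr\"odinger operators}, Rev. Math. Phys. 33 (2021); arXiv:1804.07874.

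\bibitem{BDG} D. Baskin, M. Doll and J. Gell-Redman, \emph{The Klein--Gordon equation on asymptotically Minkowski spacetimes: causal propagators}, arXiv:2409.01134; \emph{the Feynman propagator}, arXiv:2507.01600.

\bibitem{BC} J.-M. Bony and J.-Y. Chemin, \emph{Espaces fonctionnels associ\'es au calcul de Weyl--H\"ormander}, Bull. Soc. Math. France 122 (1994), 77--118.

\bibitem{BB} J.-M. Bouclet and N. Burq, \emph{Sharp resolvent and time decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, Duke Math. J. 170 (2021); arXiv:1810.01711.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.

\bibitem{GIS} C. G\'erard, H. Isozaki and E. Skibsted, \emph{$N$-body resolvent estimates}, J. Math. Soc. Japan 48 (1996), 135--160.

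\bibitem{GM} J. Ginibre and M. Moulin, \emph{Hilbert space approach to the quantum mechanical three-body problem}, Ann. Inst. H. Poincar\'e A 21 (1974), 97--145.

\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, \emph{Minimal escape velocities}, Comm. Partial Differential Equations 24 (1999), 2279--2295.

\bibitem{Iso} H. Isozaki, \emph{A generalization of the radiation condition of Sommerfeld for $N$-body Schr\"odinger operators}, Duke Math. J. 74 (1994), 557--584.

\bibitem{Ler} N. Lerner, \emph{Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators}, Birkh\"auser, 2010.

\bibitem{LM} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985), 409--447.

\bibitem{Ma} Y. Ma, \emph{Second microlocalization and Fredholm theory for the three-body problem}, arXiv:2411.11771.

\bibitem{Mel} R. B. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, in Spectral and Scattering Theory, Dekker, 1994, 85--130.

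\bibitem{PSS} P. Perry, I. M. Sigal and B. Simon, \emph{Spectral analysis of $N$-body Schr\"odinger operators}, Ann. of Math. 114 (1981), 519--567.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\bibitem{V1} A. Vasy, \emph{Propagation of singularities in three-body scattering}, Ast\'erisque 262 (2000).

\bibitem{V2} A. Vasy, \emph{Propagation of singularities in many-body scattering in the presence of bound states}, J. Funct. Anal. 184 (2001), 177--272.

\bibitem{V3} A. Vasy, \emph{Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces}, Pure Appl. Anal. 3 (2021), 1--74.

\end{thebibliography}
\end{document}
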